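\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Dx}{\Delta_x}
\newcommand{\Nx}{\nabla_x}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Quintic wave equation: a short proof]{Smooth attractors for the quintic wave equation with fractional damping: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Savostianov and Zelik on the quintic wave equation damped by the square root of the Laplacian. The extra regularity of energy solutions is obtained from one bounded linear multiplier, in the same way for Dirichlet and periodic boundary conditions. Uniqueness, smoothing and the existence of finite-dimensional global and exponential attractors are then derived from a single estimate for the difference of two solutions.
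\end{abstract}

\subjclass[2020]{35B41, 35B45, 35L71}
\keywords{structural damping, critical nonlinearity, resolvent, smoothing, exponential attractor}

\maketitle
\tableofcontents

\section{Introduction}

The wave equation with structural damping
\begin{equation}\label{eq}
\Dt^2u+\gamma(-\Dx)^{1/2}\Dt u+\alpha\Dt u-\Dx u+f(u)=g,\qquad x\in\Omega,
\end{equation}
is a borderline case in two respects when $\Omega$ is three-dimensional and $f$ has quintic growth. Among the damping terms $(-\Dx)^\theta\Dt u$, the one with $\theta=\frac12$ is the weakest for which the linear semigroup is analytic \cite{CT}. For this damping, the quintic nonlinearity is critical in the energy space. Local solvability in the class of mild solutions goes back to Carvalho and Cholewa \cite{CCh}. For $\theta>\frac12$, faster growth is admissible, see \cite{KZ}.

The global theory of \eqref{eq} is due to Savostianov and Zelik \cite{SZ}. They discovered that \emph{every} energy solution satisfies
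\begin{equation}\label{extra}
u\in L^2(0,T;H^{3/2}(\Omega)).
\end{equation}
From this they deduced that energy solutions are unique, belong to $H^2(\Omega)$ for $t>0$, and generate a dissipative semigroup with smooth global and exponential attractors of finite dimension. Their idea is to multiply the equation by $(-\Dx)^{1/2}u$. On the torus, they bound $(f(u),(-\Dx)^{1/2}u)$ from below by means of a singular integral. For the Dirichlet problem, they reflect the solution across the boundary and estimate the resulting commutators. This requires $f$ to be odd and exactly quintic. Separate multiplier arguments then give uniqueness, propagation of regularity, smoothing of solutions and smoothing of differences.

Savostianov \cite{S} later avoided the reflection by proving \eqref{extra} in two steps. The nonlinear multiplier $u^3$ first gives $u\in L^4(0,T;L^{12}(\Omega))$, and the multiplier $(1-\Dx)^{1/2}u$ is applied afterwards. The rest of his argument follows \cite{SZ}. His method also covers unbounded domains and dispenses with the condition $f'\ge-K$ of \cite{SZ}. We do not address these two extensions.

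Our purpose is to prove the theorem of \cite{SZ} by a shorter route. It is contained in Theorems \ref{Th.reg}, \ref{Th.uni}, \ref{Th.smo} and \ref{Th.attr} below. For both boundary conditions we assume only what \cite{SZ} assumes on the torus. The proof rests on two observations.

First, let $A=1-\Dx$ and let $\varphi$ be nondecreasing with $\varphi(0)=0$. One integration by parts shows that $(\varphi(u),A(A+\mu^2)^{-1}u)\ge0$. So the nonlinear term can simply be dropped when the equation is multiplied by
\begin{equation}\label{BN}
B_Nu:=\frac2\pi\int_0^NA(A+\mu^2)^{-1}u\,d\mu .
\end{equation}
The operators $B_N$ are bounded, so this multiplication is legitimate for every energy solution. They increase to $A^{1/2}$ as $N\to\infty$, and \eqref{extra} follows in one step. No singular integrals, extensions or nonlinear test functions appear.

Second, Duhamel's formula and one application of Gronwall's inequality give, for the difference $w$ of two solutions,
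\begin{equation}\label{introdiff}
t\,\|(w(t),\Dt w(t))\|_{H^1\times L^2}\le C\|(w(0),\Dt w(0))\|_{L^2\times H^{-1}},\qquad 0<t\le1.
\end{equation}
This gives uniqueness. Applied to a solution and its time shift, it gives the smoothing property. It is also exactly the hypothesis of the abstract theorem on exponential attractors. Thus one estimate replaces the remaining multiplier arguments, and the equation is never differentiated in time.

The tools are classical. The resolvent inequality is a standard device from the theory of monotone operators, cf.\ \cite{BCP}, and \eqref{BN} is a truncation of Balakrishnan's formula \cite{Bal}. The limiting inequality $(\varphi(u),A^{1/2}u)\ge0$ is of Stroock--Varopoulos and C\'ordoba--C\'ordoba type, see \cite{Var,CC}, and \cite{CI} for the Dirichlet Laplacian. Time weights in Duhamel's formula are customary for parabolic equations \cite{Hen}, and differences are estimated below the energy level in \cite{KZ}. The use of the $L^4(L^{12})$-norm to control differences is taken from \cite{SZ}. What we add is the way these tools are combined for \eqref{eq}. No result of \cite{SZ} or \cite{S} is used.

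Section \ref{s1} fixes the assumptions and contains the resolvent inequality and the linear estimate. Energy solutions are constructed, and \eqref{extra} is proved, in Section \ref{s2}. Section \ref{s3} is devoted to \eqref{introdiff} and its consequences. The attractors are obtained in Section \ref{s4}.

\section{Preliminaries}\label{s1}

Throughout, $\Omega$ is either a smooth bounded domain in $\R^3$ with Dirichlet boundary conditions, or the torus $\mathbb T^3$. We assume that $\gamma>0$ and $\alpha>0$. In the Dirichlet case $\alpha=0$ is also allowed. Furthermore, $g\in L^2(\Omega)$, and $f\in C^1(\R)$ satisfies
\begin{equation}\label{f}
f(s)s\ge\kappa s^2-C,\qquad f'(s)\ge-K,\qquad |f'(s)|\le C(1+s^4)
\end{equation}
with positive constants $\kappa$, $K$, $C$. The conditions imposed in \cite{SZ} for the Dirichlet problem imply \eqref{f}. The letters $c,C,\beta$ denote positive constants and $Q$ denotes a nondecreasing function. They may change from line to line and, unless stated otherwise, depend only on $\Omega,\alpha,\gamma,f$.

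Put $A:=1-\Dx$ and $D:=\gamma(-\Dx)^{1/2}+\alpha$. Let $\{e_k\}$ be an orthonormal basis of $L^2(\Omega)$ consisting of eigenfunctions of the Laplacian. Then
\begin{equation}\label{eig}
Ae_k=\nu_k^2e_k,\qquad De_k=d_ke_k,\qquad \nu_k\ge1,\qquad c\nu_k\le d_k\le C\nu_k .
\end{equation}
We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and the dualities extending it, and set $u_k:=(u,e_k)$. The spaces $H^s_\Delta$ and $\E_s$ are defined by
$$
\|u\|_s^2:=\|u\|_{H^s_\Delta}^2=\sum_k\nu_k^{2s}u_k^2,\qquad \E_s:=H^{s+1}_\Delta\times H^s_\Delta,\qquad \E:=\E_0 .
$$
Thus $\|\cdot\|_0$ is the $L^2$-norm, $H^1_\Delta$ is $H^1_0(\Omega)$ or $H^1(\mathbb T^3)$, and $\E$ is the energy space. The embedding $\E_s\subset\E_r$ is compact for $s>r$.

We use the standard embeddings $H^s_\Delta\subset H^s(\Omega)$ for $0\le s\le2$, and $H^1\subset L^6$, $H^{5/4}\subset L^{12}$, $H^2\subset L^\infty$, see \cite{Tri}. By duality, $L^{6/5}\subset H^{-1}_\Delta$. The Cauchy--Schwarz inequality gives
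\begin{equation}\label{L12}
\|u\|_{L^{12}}^4\le C\|u\|_{5/4}^4\le C\|u\|_1^2\|u\|_{3/2}^2 .
\end{equation}

It is convenient to write \eqref{eq} in two ways:
\begin{align}
\Dt^2u+D\Dt u+Au&=p(u), & p(u)&:=g+u-f(u),\label{eqp}\\
\Dt^2u+D\Dt u+Au+\varphi(u)&=G(u), & G(u)&:=g-f(0)+(K+1)u,\label{eqphi}
\end{align}
where $\varphi(s):=f(s)-f(0)+Ks$ is nondecreasing and $\varphi(0)=0$. By \eqref{f},
$$
|p(u)-p(v)|\le C(1+u^4+v^4)|u-v|.
$$
Hence $p:H^1_\Delta\to H^{-1}_\Delta$ is continuous and bounded on bounded sets. Moreover, H\"older's inequalities $\|aw\|_{L^2}\le\|a\|_{L^3}\|w\|_{L^6}$ and $\|aw\|_{L^{6/5}}\le\|a\|_{L^3}\|w\|_{L^2}$ give
\begin{equation}\label{plip}
\|p(u)-p(v)\|_s\le m(u,v)\|u-v\|_{s+1},\qquad s\in\{0,-1\},
\end{equation}
where $m(u,v):=C(1+\|u\|_{L^{12}}^4+\|v\|_{L^{12}}^4)$.

The following lemma is the key to the extra regularity.

\begin{lemma}\label{Lem.res}
Let $A_\mu:=A(A+\mu^2)^{-1}$, where $\mu>0$. Then $(\varphi(u),A_\mu u)\ge0$ for every $u\in H^1_\Delta$.
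\end{lemma}

\begin{proof}
Let $w:=\mu^2(A+\mu^2)^{-1}u$, so that $A_\mu u=u-w=\mu^{-2}Aw$. Since $w\in H^2_\Delta\subset L^\infty$ and $\varphi(0)=0$, we have $\varphi(w)\in H^1_\Delta$. By monotonicity and integration by parts,
$$
(\varphi(u),u-w)\ge(\varphi(w),u-w)=\mu^{-2}\int_\Omega\big(\varphi'(w)|\Nx w|^2+\varphi(w)w\big)\,dx\ge0.
\qedhere
$$
\end{proof}

\begin{cor}\label{Cor.ell}
If $u\in H^1_\Delta$ and $q:=Au+\varphi(u)\in L^2(\Omega)$, then $u\in H^2_\Delta$ and $\|u\|_2\le\|q\|_0$.
\end{cor}

\begin{proof}
The eigenvalues of $\mu^2A_\mu$ increase to $\nu_k^2$ as $\mu\to\infty$. So $z:=\mu^2A_\mu u$ satisfies $\|z\|_0^2\le(Au,z)\le(q,z)$ by Lemma \ref{Lem.res}. Hence $\|z\|_0\le\|q\|_0$, and we let $\mu\to\infty$.
\end{proof}

We also need the linear equation $\Dt^2z+D\Dt z+Az=0$. Denote by $U(t)$ its solution operator, acting on the pairs $(z,\Dt z)$, and introduce the norms
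$$
|\xi|_\tau:=\|\xi\|_{\E_{-1}}+\tau\|\xi\|_\E,\qquad\tau\ge0 .
$$

\begin{lemma}\label{Lem.lin}
The semigroup $U(t)$ is strongly continuous and uniformly bounded in every $\E_s$. For $t,\tau\ge0$,
\begin{equation}\label{lin}
|U(t)\xi|_{\tau+t}\le C|\xi|_\tau,\qquad \|U(t)\xi-\xi\|_\E\le Ct\|\xi\|_{\E_1}.
\end{equation}
\end{lemma}

\begin{proof}
The variables $x=\nu_kz_k$ and $y=z_k'$ solve
$$
x'=\nu_ky,\qquad y'=-\nu_k(x+\rho_ky),\qquad \rho_k:=d_k/\nu_k\in[c,C].
$$
For small $\eb>0$ independent of $k$, the form $V=x^2+y^2+\eb xy$ is equivalent to $x^2+y^2$, and
$$
V'=-\nu_k\big((2\rho_k-\eb)y^2+\eb x^2+\eb\rho_kxy\big)\le-c\nu_kV .
$$
So $U(t)$ acts on the $k$th pair $(x,y)$ by a matrix of norm at most $Ce^{-c\nu_kt}$. This proves the first assertion. Since $t\nu_ke^{-c\nu_kt}\le C$, it also gives $t\|U(t)\xi\|_\E\le C\|\xi\|_{\E_{-1}}$, and the first inequality in \eqref{lin} follows. The second one follows from $|(x',y')|\le C\nu_k|(x,y)|$.
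\end{proof}

\section{Energy solutions}\label{s2}

In this section we construct energy solutions and prove that each of them satisfies \eqref{extra}. We write $\xi_u:=(u,\Dt u)$.

\begin{Def}
An \emph{energy solution} on $[0,T]$ is a function $u$ with
$$
\xi_u\in L^\infty(0,T;\E),\qquad \Dt u\in L^2(0,T;H^{1/2}_\Delta),
$$
which satisfies \eqref{eq} in the sense of distributions. A global energy solution is one which has these properties for every $T$.
\end{Def}

All terms of \eqref{eq} other than $\Dt^2u$ belong to $L^\infty(0,T;H^{-1}_\Delta)$. By density of the test functions, the equation holds in this space. It is therefore equivalent to the system of ordinary differential equations for the coefficients $u_k$. In particular, $\xi_u$ is Lipschitz with values in $\E_{-1}$. Hence $\xi_u(t)$ is defined for every $t$, and its $\E$-norm does not exceed $\|\xi_u\|_{L^\infty(0,T;\E)}$.

The energy is
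$$
E(u,v):=\tfrac12\|v\|_0^2+\tfrac12\|\Nx u\|_0^2+(F(u),1)-(g,u),\qquad F(s):=\int_0^sf(r)\,dr .
$$
The next result is standard, cf.\ \cite{BV}. We include its proof for completeness.

\begin{prop}\label{Prop.ex}
For every $\xi_0\in\E$ there is a global energy solution with $\xi_u(0)=\xi_0$ such that, for all $t\ge0$,
\begin{equation}\label{dis}
\|\xi_u(t)\|_\E^2+\int_t^{t+1}\|\Dt u\|_{1/2}^2\,ds\le C\|\xi_0\|_\E^6e^{-\beta t}+C(1+\|g\|_0^2).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{f}, we have $\frac\kappa4s^2-C\le F(s)\le f(s)s+\frac K2s^2$. Consequently,
$$
f(s)s\ge c(|F(s)|+s^2)-C.
$$
Let $u=u^n$ be the Galerkin approximation in the span of $e_1,\dots,e_n$, and put
$$
\Psi:=E(\xi_u)+\eb(\Dt u,u)+\tfrac\eb2(Du,u).
$$
Multiplication by $\Dt u+\eb u$ gives
$$
\Psi'+(D\Dt u,\Dt u)-\eb\|\Dt u\|_0^2+\eb\big(\|\Nx u\|_0^2+(f(u)-g,u)\big)=0 .
$$
Fix $\eb>0$ small, and let $C_g$ stand for $C(1+\|g\|_0^2)$. The bounds on $F$ and \eqref{eig} yield
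\begin{gather*}
c\|\xi_u\|_\E^2-C_g\le\Psi\le C\big(\|\xi_u\|_\E^2+\|F(u)\|_{L^1}\big)+C_g,\\
\Psi'+\beta\Psi+c\|\Dt u\|_{1/2}^2\le C_g .
\end{gather*}
Since $\Psi(0)\le C\|\xi_0\|_\E^6+C_g$, the approximations are global and satisfy \eqref{dis}.

By the equation, $\Dt\xi_{u^n}$ is uniformly bounded in $\E_{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence of $\xi_{u^n}$ converges in $C([0,T],\E_{-1})$, for every $T$, to some $\xi_u$. As $u^n$ is bounded in $L^6$, we have $u^n\to u$ in $C([0,T],L^5)$. Thus $f(u^n)\to f(u)$ in $C([0,T],L^1)$, and we may pass to the limit in the equation for each coefficient. Estimate \eqref{dis} is preserved by weak lower semicontinuity.
\end{proof}

We now come to the extra regularity.

\begin{theorem}\label{Th.reg}
Every energy solution on $[0,T]$ belongs to $L^2(0,T;H^{3/2}_\Delta)$. For every interval $I\subset[0,T]$ of length at most one,
\begin{equation}\label{reg}
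\int_I\|u\|_{3/2}^2\,dt\le C\Big(1+\|\xi_u\|_{L^\infty(I;\E)}^2+\int_I\|\Dt u\|_{1/2}^2\,dt+\|g\|_{-1/2}^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $B=B_N=\frac2\pi\int_0^NA_\mu\,d\mu$. The integral converges in the operator norm of $H^1_\Delta$, so Lemma \ref{Lem.res} gives $(\varphi(u),Bu)\ge0$. The eigenvalues of $B$ are
$$
b_k=\frac2\pi\int_0^N\frac{\nu_k^2\,d\mu}{\nu_k^2+\mu^2}=\frac2\pi\,\nu_k\arctan\frac N{\nu_k}.
$$
They satisfy $0\le b_k\le\min\{N,\nu_k\}$, and $b_k\uparrow\nu_k$ as $N\to\infty$.

Multiply the $k$th component of \eqref{eqphi} by $b_ku_k$, integrate over $I=[t_1,t_2]$ and sum over $k$. All the series converge absolutely, because $b_k\le N$ and $\xi_u$ is bounded in $\E$. Dropping the nonnegative term $(\varphi(u),Bu)$, we obtain
$$
\int_I(Au,Bu)\,dt\le\int_I\big((\Dt u,B\Dt u)+(G(u),Bu)\big)\,dt-\Big[(\Dt u,Bu)+\tfrac12(Du,Bu)\Big]_{t_1}^{t_2}.
$$
Since $b_k\le\nu_k$, the bracket is bounded by $C\|\xi_u\|_{L^\infty(I;\E)}^2$, and
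$$
(\Dt u,B\Dt u)\le\|\Dt u\|_{1/2}^2,\qquad (G(u),Bu)\le\tfrac12(Au,Bu)+\tfrac12\|G(u)\|_{-1/2}^2 .
$$
Hence $\int_I(Au,Bu)\,dt$ is bounded by the right-hand side of \eqref{reg}, uniformly in $N$. Finally, $(Au,Bu)=\sum_k\nu_k^2b_ku_k^2$ increases to $\|u\|_{3/2}^2$ as $N\to\infty$, and monotone convergence gives \eqref{reg}.
\end{proof}

\begin{cor}\label{Cor.duh}
Every energy solution belongs to $L^4(0,T;L^{12})$ and satisfies
\begin{equation}\label{duh}
\xi_u(t)=U(t)\xi_u(0)+\int_0^tU(t-s)\big(0,p(u(s))\big)\,ds,
\end{equation}
where the integral converges in $\E$. Moreover, $\xi_u\in C([0,T],\E)\cap C^1([0,T],\E_{-1})$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{L12} and \eqref{reg}. By \eqref{plip} with $v=0$, it implies $p(u)\in L^1(0,T;L^2)$. Formula \eqref{duh} is the variation of constants for each component of \eqref{eqp}. By Lemma \ref{Lem.lin}, it shows that $\xi_u$ is continuous in $\E$. Then $\Dt\xi_u=(\Dt u,\,p(u)-Au-D\Dt u)$ is continuous in $\E_{-1}$.
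\end{proof}

\section{Uniqueness and smoothing property}\label{s3}

The results of this section come from estimate \eqref{main} below.

\begin{theorem}\label{Th.uni}
For every $\xi_0\in\E$, the energy solution with $\xi_u(0)=\xi_0$ is unique and global, and it satisfies \eqref{dis}. If $u$ and $v$ are energy solutions and $\|\xi_u(0)\|_\E$, $\|\xi_v(0)\|_\E$, $\|g\|_0$ do not exceed $R$, then for $t\ge0$
\begin{align}
\|\xi_u(t)-\xi_v(t)\|_\E&\le e^{Q(R)(t+1)}\|\xi_u(0)-\xi_v(0)\|_\E,\label{lip}\\
t\,\|\xi_u(t)-\xi_v(t)\|_\E&\le e^{Q(R)(t+1)}\|\xi_u(0)-\xi_v(0)\|_{\E_{-1}}.\label{dsm}
\end{align}
\end{theorem}

\begin{proof}
Let $u$ and $v$ be any two energy solutions on $[0,T]$. Fix $\tau\ge0$ and set
$$
y(t):=|\xi_u(t)-\xi_v(t)|_{\tau+t},\qquad m(t):=m(u(t),v(t)).
$$
By Corollary \ref{Cor.duh}, $y$ is continuous and $m\in L^1(0,T)$. The two cases of \eqref{plip} together give
$$
\big|\big(0,p(u(s))-p(v(s))\big)\big|_{\tau+s}\le m(s)y(s).
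$$
Subtract the formulas \eqref{duh} for $u$ and $v$, and apply the first inequality in \eqref{lin} to $U(t)$ and to $U(t-s)$. This yields $y(t)\le Cy(0)+C\int_0^tm(s)y(s)\,ds$. By Gronwall's inequality,
\begin{equation}\label{main}
|\xi_u(t)-\xi_v(t)|_{\tau+t}\le C\,|\xi_u(0)-\xi_v(0)|_\tau\exp\Big(C\int_0^tm(s)\,ds\Big).
\end{equation}
This proves uniqueness. So every energy solution is a restriction of the one constructed in Proposition \ref{Prop.ex}, and it satisfies \eqref{dis}. Now \eqref{dis}, \eqref{reg} and \eqref{L12} give $\int_0^tm\,ds\le Q(R)(t+1)$. Taking $\tau=1$ and $\tau=0$ in \eqref{main}, we get \eqref{lip} and \eqref{dsm} respectively.
\end{proof}

To state the smoothing property, put
$$
Z_u(t):=\|\xi_u(t)\|_{\E_1}+\|\xi_{\Dt u}(t)\|_\E .
$$

\begin{theorem}\label{Th.smo}
Every energy solution satisfies $\xi_u(t)\in\E_1$ for all $t>0$, and
\begin{equation}\label{smo}
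tZ_u(t)\le Q(\|\xi_u(0)\|_\E+\|g\|_0),\qquad 0<t\le1 .
\end{equation}
If $\xi_u(0)\in\E_1$, then also
\begin{equation}\label{dis1}
Z_u(t)\le Q(\|\xi_u(0)\|_{\E_1})e^{-\beta t}+Q(\|g\|_0),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $R:=\|\xi_u(0)\|_\E+\|g\|_0$. By \eqref{dis} and the equation, $\xi_u$ is bounded in $\E$, and $\Dt\xi_u$ in $\E_{-1}$, by $Q(R)$. Apply \eqref{dsm} to $u$ and $v=u(\cdot+h)$. For $0<t\le1$ and $h>0$,
$$
t\,\|\xi_u(t+h)-\xi_u(t)\|_\E\le Q(R)\|\xi_u(h)-\xi_u(0)\|_{\E_{-1}}\le Q(R)h .
$$
The difference quotients converge to $\xi_{\Dt u}(t)$ in $\E_{-1}$. By weak lower semicontinuity, $t\|\xi_{\Dt u}(t)\|_\E\le Q(R)$. Corollary \ref{Cor.ell}, applied to \eqref{eqphi} at time $t$, gives
\begin{equation}\label{ell}
Z_u(t)\le C\big(1+\|g\|_0+\|u(t)\|_0+\|\xi_{\Dt u}(t)\|_\E\big),
\end{equation}
and \eqref{smo} follows. Using \eqref{smo} on the interval $[t-1,t]$, we also get
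\begin{equation}\label{late}
Z_u(t)\le Q(\|\xi_u(t-1)\|_\E+\|g\|_0),\qquad t\ge1 .
\end{equation}

Now let $\xi_u(0)\in\E_1$. Put $r:=\|\xi_u(0)\|_{\E_1}$ and $\delta(h):=\|\xi_u(h)-\xi_u(0)\|_\E$. In \eqref{duh}, split $p(u(s))$ into $p(u(0))$ and $p(u(s))-p(u(0))$. Since $u(0)\in L^\infty$, estimates \eqref{lin} and \eqref{plip} give
$$
\delta(h)\le Q(r+\|g\|_0)h+C\int_0^hm(u(s),u(0))\,\delta(s)\,ds .
$$
Hence $\delta(h)\le Q(r+\|g\|_0)h$ for $h\le1$. Repeating the above argument with \eqref{lip} in place of \eqref{dsm}, we find $Z_u(t)\le Q(r+\|g\|_0)$ on $[0,1]$. Together with \eqref{late} and \eqref{dis}, this shows that
$$
Z_u(t)\le Q(2r)+Q(2\|g\|_0)\ \text{ for }t\ge0,\qquad Z_u(t)\le Q(\|g\|_0)\ \text{ for }t\ge t_0,
$$
where $t_0:=1+\beta^{-1}\ln(1+r^6)$. Since $1\le e^{\beta t_0}e^{-\beta t}$ for $t\le t_0$, we obtain \eqref{dis1}.
\end{proof}

\begin{cor}
Every energy solution satisfies the energy equality
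$$
E(\xi_u(t))+\int_0^t\big(\gamma\|(-\Dx)^{1/4}\Dt u\|_0^2+\alpha\|\Dt u\|_0^2\big)\,ds=E(\xi_u(0)),\qquad t\ge0 .
$$
\end{cor}

\begin{proof}
By \eqref{smo} and \eqref{late}, $\xi_u$ is Lipschitz in $\E$ on $[\eb,t]$ for every $\eb>0$. Since $E\in C^1(\E)$, the chain rule and \eqref{eq} give $\frac d{ds}E(\xi_u)=-(D\Dt u,\Dt u)$ almost everywhere. Integrate over $[\eb,t]$ and let $\eb\to0$, using the continuity of $\xi_u$ in $\E$.
\end{proof}

\section{The attractors}\label{s4}

By Theorem \ref{Th.uni}, the formula $S(t)\xi_u(0):=\xi_u(t)$ defines a dissipative semigroup of locally Lipschitz maps of $\E$. In this section, constants may also depend on $g$. We write $\dist_V(X,Y):=\sup_{x\in X}\inf_{y\in Y}\|x-y\|_V$, and $\dim_f$ denotes the fractal (box-counting) dimension.

\begin{Def}
A compact set $\mathcal A\subset\E$ is the \emph{global attractor} if $S(t)\mathcal A=\mathcal A$ for $t\ge0$, and $\dist_\E(S(t)X,\mathcal A)\to0$ as $t\to\infty$ for every bounded $X\subset\E$.

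A compact set $\mathcal M\subset\E$ is an \emph{exponential attractor} if $S(t)\mathcal M\subset\mathcal M$ for $t\ge0$, $\dim_f(\mathcal M,\E)<\infty$, and for every bounded $X\subset\E$
\begin{equation}\label{attr}
\dist_\E(S(t)X,\mathcal M)\le Q\big(\sup\nolimits_{\xi\in X}\|\xi\|_\E\big)e^{-\beta t},\qquad t\ge0 .
\end{equation}
\end{Def}

As in \cite{SZ}, we rely on two abstract facts.

\smallskip
(a) \cite{BV}. A semigroup of continuous maps of a Banach space which has a compact set attracting all bounded sets has a global attractor. The attractor lies in that set and consists of the values at $t=0$ of all bounded complete trajectories.

\smallskip
(b) \cite{EMZ}, see also \cite{MZ}. Let $V\subset W$ be Banach spaces with compact embedding, and let $\mathcal B\subset W$ be closed and bounded. Suppose that $S:\mathcal B\to\mathcal B$ satisfies $\|S\xi-S\eta\|_V\le L\|\xi-\eta\|_W$ for all $\xi,\eta\in\mathcal B$. Then there is a set $\mathcal M_d\subset\mathcal B$, compact and of finite fractal dimension in $W$, such that $S\mathcal M_d\subset\mathcal M_d$ and $\dist_W(S^n\mathcal B,\mathcal M_d)\le Ce^{-cn}$ for some $C,c>0$ and all $n\ge0$.

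\begin{theorem}\label{Th.attr}
The semigroup $S(t)$ has an exponential attractor $\mathcal M$ and a global attractor $\mathcal A\subset\mathcal M$. Both are bounded in $\E_1\subset H^2(\Omega)\times H^1(\Omega)$ and have finite fractal and Hausdorff dimension in $\E$. The set $\mathcal A$ consists of the values $\xi_u(0)$ of all energy solutions defined and bounded in $\E$ for $t\in\R$.
\end{theorem}

\begin{proof}
By \eqref{dis}, a sufficiently large closed ball $\mathcal B$ of $\E$ absorbs every bounded set, in a time depending only on the norm of that set. Fix $T\ge1$ such that $S(t)\mathcal B\subset\mathcal B$ for $t\ge T$. The ball $\mathcal B$ is weakly compact in $\E$, hence compact in $\E_{-1}$. By \eqref{dsm}, fact (b) applies to $S=S(T)$ with $V=\E$ and $W=\E_{-1}$. Let $\mathcal M_d$ be the resulting set, and put
$$
\mathcal M:=\bigcup_{s\in[T,2T]}S(s)\mathcal M_d .
$$
Give $\mathcal B$ the metric of $\E_{-1}$. By \eqref{dsm} and \eqref{late}, the map $(s,\xi)\mapsto S(s)\xi$ is Lipschitz from $[T,2T]\times\mathcal B$ to $\E$, and its range is bounded in $\E_1$. Hence $\mathcal M$ is compact in $\E$, bounded in $\E_1$, and
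$$
\dim_f(\mathcal M,\E)\le1+\dim_f(\mathcal M_d,\E_{-1})<\infty .
$$
Write any $t\ge T$ as $t=s+nT$, with $s\in[T,2T]$ and an integer $n\ge0$. Then $S(t)\mathcal M_d=S(s)S^n\mathcal M_d\subset\mathcal M$, so $\mathcal M$ is semi-invariant. Moreover,
$$
\dist_\E(S(t)\mathcal B,\mathcal M)\le C\dist_{\E_{-1}}(S^n\mathcal B,\mathcal M_d)\le Ce^{-cn}\le Ce^{-\beta t}.
$$
Together with \eqref{dis} and the absorbing property of $\mathcal B$, this gives \eqref{attr}. So $\mathcal M$ is an exponential attractor, and fact (a) provides $\mathcal A\subset\mathcal M$ with the stated description. The Hausdorff dimension does not exceed the fractal one, which completes the proof.
\end{proof}

\end{document}
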